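\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand\GF{{\sf GF}}
\newcommand\GL{{\sf GL}}
\newcommand\SL{{\sf SL}}
\newcommand\Sp{{\sf Sp}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PSU{{\sf PSU}}
\newcommand\AGL{{\sf AGL}}
\newcommand\GammaL{{\sf \Gamma L}}
\newcommand\AGammaL{{\sf A\Gamma L}}
\newcommand\Sz{{\sf Sz}}
\newcommand\Ree{{\sf Ree}}
\newcommand\soc{{\sf soc}}
\newcommand\Aut{{\sf Aut}}
\newcommand\Hom{{\sf Hom}}
\newcommand\Ext{{\sf Ext}}
\newcommand\Tr{{\sf Tr}}
\newcommand\diag{{\sf diag}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\calC{{\mathcal C}}
\newcommand\calQ{{\mathcal Q}}
\newcommand\oG{\overline G}
\newcommand\oT{\overline T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
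\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Imprimitive rank 4 permutation groups]{The structure and number of imprimitive\\ rank 4 permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the orbitals of the imprimitive rank $4$ permutation groups of sufficiently large degree, apart from a class of soluble groups of one-dimensional affine type. Besides wreath products, symmetric designs and covers of complete graphs, there is one family built from quadratic forms, and there are four families built from projective and affine spaces which may be twisted by a cohomology class. We deduce, with no case excluded, that the number of $2$-closed rank $4$ groups of degree at most $N$ is $N^{\Theta(\log N)}$. Thus $4$ is the least rank for which this number is not polynomially bounded.
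\end{abstract}

\maketitle

\section{Introduction}

The \emph{orbitals} of a finite transitive permutation group are its orbits on ordered pairs of points, and its \emph{rank} is the number of orbitals. Since the work of Higman \cite{Higman}, groups of small rank have been studied largely for the sake of the graphs and designs which their orbitals define. The primitive groups of rank $3$ are known (see \cite{Liebeck} and \cite[Chapter 11]{BvM}), as are the non-affine primitive groups of rank $4$ (see \cite{Allen} and the references there). Devillers, Giudici, Li, Pearce and Praeger \cite{DGLPP} began the systematic study of imprimitive groups which are $2$-transitive both on a block and on the block system, and they classified the quasiprimitive groups of rank $3$. Their work on rank $3$ has been continued in \cite{BDP,HLZ,LYZ}.

The orbital graphs of an imprimitive rank $3$ group are just a complete multipartite graph and its complement. Rank $4$ is the first rank in which the blocks can be joined to one another in a nontrivial way, and three well-known classifications concern special cases of it: those of $2$-transitive symmetric designs \cite{Kantor}, $2$-transitive two-graphs \cite{Taylor}, and antipodal distance transitive covers of complete graphs \cite{GLP}. Our aim is to treat the general case. By Lemma \ref{reduce}, an imprimitive rank $4$ group either has the orbitals of a wreath product of groups of ranks $2$ and $3$, or satisfies the following hypothesis.

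\begin{hypothesis}\label{hyp}
The group $G$ has rank $4$ on a set $\Omega$, and preserves a partition of $\Omega$ into $n\geq2$ blocks $B_x$ $(x\in Y)$ of size $m\geq2$. The group $X$ induced on $Y$, and the group $H$ induced on a block by its stabiliser, are $2$-transitive. Of the two orbitals which join distinct blocks, $R$ is one of least valency, and each point has $k$ $R$-neighbours in each other block.
\end{hypothesis}

The blocks and $R$ determine all four orbitals. Our first theorem describes them; the graphs in parts (c) and (d) are defined in Section \ref{sec:table}.

\begin{theorem}\label{structure}
There is a constant $N_0$ such that, if $G$ satisfies Hypothesis {\rm\ref{hyp}} and $mn>N_0$, then one of the following holds.
\begin{itemize}
\item[(a)] $n=2$, $k\geq2$, and $R$ is the incidence graph of a $2$-transitive symmetric design.
\item[(b)] $k=1$.
\item[(c)] $R$ is a graph of quadratic forms as in Example {\rm\ref{forms}}.
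\item[(d)] $R=\Gamma(c)$, where $c$ is an invariant twist for one of the four lines of Table {\rm\ref{table}}.
\item[(e)] $G$ is soluble, $m=n$ is a prime power, and $X,H\leq\AGammaL(1,m)$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are the classical cases (see Remark \ref{classical}). The invariant twists in part (d) are the solutions of a system of linear equations. Every one of them gives a rank $4$ group, except possibly on Line $4$ of the table with $r>2$ (Lemma \ref{converse}).

A group is \emph{$2$-closed} if it contains every permutation preserving each of its orbitals. Let $f(N)$ be the number of $2$-closed rank $4$ groups of degree at most $N$, primitive or not, up to permutational isomorphism. Equivalently, $f(N)$ counts the Schurian association schemes with three classes on at most $N$ points. In rank $3$ the corresponding number is polynomially bounded, as the lists in \cite[Chapter 11]{BvM} show. Our second theorem shows that this fails in rank $4$, and determines by how much.

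\begin{theorem}\label{count}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $N$,
\[ N^{c_1\log N}\leq f(N)\leq N^{c_2\log N}. \]
\end{theorem}

Logarithms are to base $2$, and $c_1$ may be any constant less than $1/32$. In particular the rank $4$ schemes, unlike those of rank $3$, cannot be listed as finitely many families indexed by a few integers of size at most $N$. The twists in Theorem \ref{structure} are responsible for this.

Linked systems of symmetric designs were introduced by Cameron \cite{CameronLinked} in order to study groups with several $2$-transitive representations. The proof of Theorem \ref{structure} determines the large ones which admit a rank $4$ group.

\begin{corollary}\label{linked}
Suppose that $G$ satisfies Hypothesis {\rm\ref{hyp}} with $n\geq3$, $k\geq2$ and $mn>N_0$, and that $R$ induces a symmetric design between two blocks. Then $R$ is as in Example {\rm\ref{forms}}.
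\end{corollary}

\begin{remark}\label{classical}
The designs in part (a) are listed in \cite{Kantor}. Up to complements they are the projective spaces, the symplectic designs, and two designs on $11$ and $176$ points. In part (b), Lemma \ref{easy} gives three possibilities. Either $R$ is a union of complete graphs, or it is one of the distance transitive covers classified in \cite{GLP,Taylor}, or $m=2$ and $R$ is not symmetric. In the last case $R$ defines a skew conference matrix, and hence one of the $2$-transitive sets of equiangular lines listed in \cite{DK}.
\end{remark}

\begin{remark}
We have not computed $N_0$, and we bound the spaces of invariant twists without finding their exact dimensions. Nor do we list the graphs in part (e), although they are counted in Theorem \ref{count}. They include those coming from the soluble doubly transitive dimensional dual hyperovals over $\GF(2)$ (see \cite{Yoshiara}). The subspaces $W_x$ used in our proofs generalise such hyperovals. Both theorems depend on the classification of finite simple groups.
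\end{remark}

Section \ref{sec:table} contains the examples, and Section \ref{sec:general} analyses the kernel of the action on blocks. Theorem \ref{structure} and Corollary \ref{linked} are proved in Section \ref{sec:structure}, and Theorem \ref{count} in Section \ref{sec:count}.

\section{Examples and table for Theorem \ref{structure}}\label{sec:table}

The first example is of the kind studied by Cameron and Seidel \cite{CS}.

\begin{example}\label{forms}
Let $q$ and $d$ be even, and let $\omega$ be a nondegenerate alternating form on $V=\GF(q)^d$. For $x\in\GF(q)$ let $B_x$ be the set of quadratic forms on $V$ with polar form $x\omega$. Let $Y$ be a subset of $\GF(q)$ on which its stabiliser in $\AGammaL(1,q)$ is $2$-transitive. Join two members of $\bigcup_{x\in Y}B_x$ when their difference is nondegenerate of minus type. The translations and semisimilarities of the space of forms generate a group in which the stabiliser of this vertex set has rank $4$ on it.
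\end{example}

Each line of Table \ref{table} gives a group $\Sigma$ acting $2$-transitively on a set $Y$, vector spaces $T_x$ $(x\in Y)$ permuted naturally by $\Sigma$, and a subgroup $M_{xy}$ of $T_x\oplus T_y$ for each pair of distinct $x,y\in Y$. We note the following.
\begin{itemize}
\item[(i)] $V=\GF(q)^d$, and $PV$ is the set of its $1$-dimensional subspaces.
\item[(ii)] On Lines $1$ to $3$ we have $d\geq3$. On Line $2$, $x\wedge y$ and $x\wedge V$ are subspaces of $\Lambda^2V$.
\item[(iii)] On Line $4$, $S$ is $\SL(d,q)$ or $\Sp(d,q)$ with $d\geq2$, or $G_2(q)$ with $d=6$ and $q$ even, and $\Tr_r$ is the trace onto a subfield $\GF(r)$.
\end{itemize}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|l|l|l|l|}
\hline
Line&$\Sigma$&$Y$&$T_x$&$(u,u')\in M_{xy}$ when&$m$&$k$\\
\hline
1&$\SL(d,q)$&$PV$&$V/x$&$u\equiv u'$ modulo $x+y$&$q^{d-1}$&$q$\\
2&$\SL(d,q)$&$PV$&$(x\wedge V)^*$&$u=u'$ on $x\wedge y$&$q^{d-1}$&$q^{d-2}$\\
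3&$V\rtimes\SL(d,q)$&$V$&$V$&$u-u'\in\la x-y\ra$&$q^d$&$q$\\
4&$V\rtimes S$&$V$&$V^*$&$\Tr_r\big((u-u')(x-y)\big)=0$&$q^d$&$q^d/r$\\
\hline
\end{tabular}
\medskip
\caption{The projective and affine families}\label{table}
\end{table}

Put
\[ \calC^0=\bigoplus_{x}T_x,\qquad \calC^1=\bigoplus_{\{x,y\}}(T_x\oplus T_y)/M_{xy}, \]
and let $\partial:\calC^0\to\calC^1$ be the natural map. A \emph{twist} is an element $c$ of $\calC^1$, that is, a choice of a coset $c_{xy}$ of each $M_{xy}$. The graph $\Gamma(c)$ has the disjoint sets $T_x$ as its blocks, and $u\in T_x$ is joined to $u'\in T_y$ when $(u,u')\in c_{xy}$. For instance, on Line $1$, $\Gamma(0)$ is the intersection graph of the lines of an affine space.

Moving the origins of the blocks changes $c$ by an element of $\partial\calC^0$. We call $c$ \emph{invariant} if $\Sigma$ fixes its class in $\calC^1/\partial\calC^0$. This says precisely that each element of $\Sigma$, followed by suitable translations of the blocks, is an automorphism of $\Gamma(c)$.

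\begin{lemma}\label{converse}
Let $c$ be an invariant twist, and on Line $4$ assume that $r=2$ or $c=0$. Then $\Gamma(c)$ is an orbital of a group which satisfies Hypothesis {\rm\ref{hyp}}, is affine on the blocks, and contains $\ker\partial$.
\end{lemma}
\begin{proof}
On the four lines, $\ker\partial$ contains respectively $V$, $(\Lambda^2V)^*$, the maps $x\mapsto\lambda x+b$, and the constant maps together with the maps $V\to V^*$ given by alternating $\GF(r)$-bilinear forms. In each case it projects onto $M_{xy}$. Take the group generated by $\ker\partial$ and the lifts of the elements of $\Sigma$. On Line $4$ with $c=0$, adjoin the scalars $\GF(r)^*$ acting on the $T_x$. The stabiliser of $x$ is $2$-transitive on $T_x$. The stabiliser of $x$ and $y$ fixes $c_{xy}$ and, by inspection of its linear part, is transitive on the other cosets of $M_{xy}$. So the rank is $4$.
\end{proof}

\section{Imprimitive rank 4 groups}\label{sec:general}

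Throughout, $N=mn$, and \emph{large} means greater than a suitable absolute constant. We use the classification of $2$-transitive groups in the following form (see \cite[Tables 7.3 and 7.4]{CameronBook} and \cite[Appendix 1]{Liebeck}).

\begin{theorem}\label{2trans}
A $2$-transitive group $X$ of large degree $n$ is one of the following.
\begin{itemize}
\item[(i)] An affine group $V\rtimes X_0$ with $X_0\leq\GammaL(1,n)$.
\item[(ii)] An affine group $V\rtimes X_0$ with $V=\GF(q)^d$ and $S\unlhd X_0\leq\GammaL(d,q)$, where $S$ is as on Line $4$ of Table {\rm\ref{table}}.
\item[(iii)] An almost simple group whose socle is $A_n$, or $\Sp(2d,2)$ acting on quadratic forms, or $\PSL(d,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$ in its usual action on points.
\end{itemize}
\end{theorem}

We also use some standard properties of these groups, valid in large degree. In (ii), $S$ is quasisimple, has trivial Schur multiplier and is transitive on $V\setminus\{0\}$, and $X_0/S$ is metacyclic. The stabiliser $S_v$ of a nonzero vector is perfect unless $d=2$. By \cite{JP}, $H^1(S,V)=0$ unless $q$ is even and $S$ is $\Sp(d,q)$ (including $d=2$) or $G_2(q)$, and then $|H^1(S,V)|=q$. In (iii), $X/\soc(X)$ is metacyclic, and both the Schur multiplier of $\soc(X)$ and the abelianisation of $\soc(X)_x$ are cyclic.

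We write $G_x$ for the stabiliser of $B_x$ and $G_{xy}=G_x\cap G_y$. Always $x\neq y$ and $\alpha\in B_x$.

\begin{lemma}\label{reduce}
Let $G$ be an imprimitive rank $4$ group inducing $X$ on a nontrivial block system and $H$ on a block. Either $H$ and $X$ have ranks $2$ and $3$ in some order and $G$ has the orbitals of $H\wr X$, or Hypothesis {\rm\ref{hyp}} holds. In the latter case $G_{xy}$ is transitive on $B_x$, and $G_{\alpha,y}$ has two orbits on $B_y$, of lengths $k$ and $m-k$.
\end{lemma}
\begin{proof}
If $H$ and $X$ have ranks $r_1$ and $r_2$, there are $r_1$ orbitals within blocks and at least $r_2-1$ between blocks. So either $r_1+r_2=5$ and the latter orbitals are full preimages of orbitals of $X$, or $r_1=r_2=2$. In the second case $G_{xy}$ has two orbits on $B_x\times B_y$. If it were intransitive on $B_x$ then, since $x$ and $y$ can be interchanged, it would have at least four.
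\end{proof}

From now on Hypothesis \ref{hyp} holds, and $K$ is the kernel of $G$ on $Y$. A \emph{transversal} is a set meeting each block exactly once.

\begin{lemma}\label{easy}
\begin{itemize}
\item[(i)] If $n=2$ and $k\geq2$, then Theorem {\rm\ref{structure}(a)} holds.
\item[(ii)] If $k=1$, then $R=mK_n$, or $R$ is a distance transitive antipodal cover of $K_n$, or $m=2$ and $R$ is not symmetric.
\item[(iii)] If the orbits of a normal subgroup are transversals, then $mK_n$ is an orbital and $k=1$. If $m$ is prime and $H$ is affine, then $k=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The neighbourhoods in $B_x$ of the $m$ points of $B_y$ form a $2$-design, so $m-1$ divides $k(k-1)$. Hence $m\neq2k$, and so $R$ is symmetric.

(ii) If $m>2$ then $R$ is symmetric, by comparison of valencies. Suppose that $R$ is symmetric. If $\{\alpha\}\cup R(\alpha)$ is not a component, then the four orbits of $G_\alpha$ lie at distances $0,1,2,3$ from $\alpha$, the last being $B_x\setminus\{\alpha\}$.

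(iii) The first statement is clear. The second holds because an intransitive subgroup of $\AGL(1,m)$ fixes a point.
\end{proof}

\begin{lemma}\label{faithful}
If $K=1$ and $N$ is large, then either $mK_n$ is an orbital, or $m$ is prime and $H=\AGL(1,m)$. If $K\neq1$, $n\geq3$ and $H$ is almost simple, then $k=1$.
\end{lemma}
\begin{proof}
Let $K=1$, so that $n$ is large. If $X$ is affine, the orbits of its socle are transversals. If $X$ is almost simple, the $2$-transitive actions of $X_x$ are determined in \cite[Theorem 1.5 and Section 5]{DGLPP}. For large $n$, those which are not affine of prime degree are the following.
\begin{itemize}
\item The natural action of $A_{n-1}$ or $S_{n-1}$. Here $G_{xy}$ fixes a point.
\item For a group of Lie rank one over $\GF(q)$, an action of degree $q$ or $q^2$. Here $m$ does not divide $|G_{xy}|$.
\item For $\PSL(d,q)$ with $d\geq3$, the action on the lines through $x$, the hyperplanes through $x$, or the hyperplanes missing $x$. Here those containing $y$ form a proper $G_{xy}$-invariant subset.
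\end{itemize}
Each of these contradicts Lemma \ref{reduce}.

Now let $K\neq1$ and let $H$ be almost simple. By \cite[Lemma 4.2]{DGLPP}, the normal subgroup $J=G\cap\soc(H)^n$ is either $\soc(H)^n$ or a full diagonal subgroup, and the former gives rank $3$. The actions of $J$ on the blocks fall into at most two equivalence classes \cite[Table 7.4]{CameronBook}, so those on some $B_x$ and $B_y$ are equivalent. They are primitive and not regular, so $J_\alpha$ fixes exactly one point of $B_y$. This point is fixed by $G_{\alpha,y}$.
\end{proof}

For the rest of the section assume that $K\neq1$ and that $H$ is affine, of characteristic $p$. Let $T_x$ be the translation group of $B_x$, and put
\[ L=G\cap\prod_xT_x,\qquad \oG=G/L,\qquad C=K/L. \]
A minimal normal subgroup of $G$ inside $K$ induces on $B_x$ a nontrivial normal subgroup of $H$ which is a product of simple groups, and this must be $T_x$. So $L$ projects onto each $T_x$. We write the elements of $L$ as functions on $Y$, and put
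\[ U_{xy}=\{f(x): f\in L,\ f(y)=0\}. \]
Then $U_{xy}\neq T_x$, since otherwise $L$ would be transitive on $B_x\times B_y$. We write $U=0$ or $U\neq0$ according as these subspaces are zero or not. Let $W_x\cong T_x^*$ be the subspace of $L^*=\Hom(L,\GF(p))$ consisting of the functionals which depend only on $f(x)$. The $W_x$ span $L^*$, and $W_{xy}=W_x\cap W_y$ is the annihilator of $U_{xy}$ in $T_x^*$. In particular $W_{xy}\neq0$.

The division into cases according to $U$, the next lemma, and the use of the centraliser of $L$ in Proposition \ref{regular} follow the treatment of rank $3$ by Huang, Li and Zhu \cite{HLZ}.

\begin{lemma}\label{scalars}
The group $C$ acts faithfully on $T_x$. If $U\neq0$, then $C$ is cyclic and spans a field $F$ of endomorphisms of $T_x$ with $\dim_FT_x\geq2$.
\end{lemma}
\begin{proof}
As $G_x$ is transitive on $T_x\setminus\{0\}$, every vector lies in an irreducible $K$-submodule. So $T_x$ is a sum of copies of one irreducible module $I$. Let $K^x$ be the kernel of $K$ on $T_x$. The elements of $[L,K^x]$ vanish at $x$, so $[T_y,K^x]\leq U_{yx}\neq T_y$. Since $K^x\unlhd K$ and $T_y$ is homogeneous, $[T_y,K^x]=0$. This holds for all $y$, so $K^x=L$.

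If $U\neq0$ then $T_x$ is reducible for $K$, and so contains $I\oplus I$. A vector $(u,u')$ with $u\neq0$ lies in an irreducible submodule only if $u'\in Fu$, where $F$ is the endomorphism field of $I$. Hence $\dim_FI=1$.
\end{proof}

\begin{lemma}\label{small}
We have $|L|\leq m^t$, where $t=\lceil\log N\rceil$.
\end{lemma}
\begin{proof}
For $0\neq u\in T_x$, the proportion of $y\neq x$ with $u\in U_{xy}$ is independent of $u$, so it equals $(|U_{xy}|-1)/(m-1)<1/2$. Choose $y_1,\dots,y_t\in Y$ independently and uniformly at random. The probability that $\bigcap_iU_{xy_i}\neq0$ for some $x\notin\{y_1,\dots,y_t\}$ is less than $N2^{-t}\leq1$. So for some choice, an element of $L$ which vanishes at every $y_i$ is zero.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{sec:structure}

In this section $N$ is large, $n\geq3$ and $k\geq2$. By Lemmas \ref{easy} and \ref{faithful}, $K\neq1$, $H$ is affine, and $T_x$ is not cyclic. Propositions \ref{quadratic} and \ref{regular} deal with the case $U=0$, and the next three results with the case $U\neq0$. Both cases lead to the following situation, which is settled in Proposition \ref{last}.

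\begin{hypothesis}\label{aff}
The group $X$ is as in Theorem {\rm\ref{2trans}(ii)}, with $Y=V$ of characteristic $p$, and $V\rtimes S$ lifts to a normal subgroup of $\oG$. The group $T=C_L(V)$ projects isomorphically onto each $T_x$. For each $w\in W_0$, the set $\{x\in V:w\in W_x\}$ is a subgroup of $V$.
\end{hypothesis}

\begin{prop}\label{quadratic}
If $U=0$ and $C\neq1$, then Theorem {\rm\ref{structure}(c)} holds.
\end{prop}
\begin{proof}
Here $L$ is regular on each block, and $C$ is normal in the linear part of $H$, so $C_L(C)=0$. Thus $K_\alpha$ is a complement to $L$ in $K$ which fixes at most one point of each block. It is normalised by $G_\alpha$ and $k\geq2$, so it fixes only $\alpha$. Hence distinct blocks give distinct classes of complements, and $n\leq|H^1(C,L)|$. In particular $m$ is large.

If $C$ were soluble, its Fitting subgroup would be a $p'$-group without fixed vectors, giving $H^1(C,L)=0$. So $H$ is as in Theorem \ref{2trans}(ii) with $S\leq C$. As $H^1(C,L)$ embeds in $H^1(S,L)$, it follows that $q$ is even, $S$ is $\Sp(d,q)$ or $G_2(q)$, and $|H^1(S,L)|=q$.

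Let $K_1\unlhd G$ be the preimage of $S$ in $K$. As before, $\alpha\mapsto(K_1)_\alpha$ embeds $\Omega$ equivariantly in the set of the $q^{d+1}$ complements to $L$ in $K_1$. Let $\calQ$ be the space of quadratic forms whose polar form is a multiple of the $S$-invariant form $\omega$, and let $\calQ_0$ be the subspace with zero polar form. Then $\calQ_0\cong L$ as $\GF(2)S$-modules, so $K_1\cong\calQ_0\rtimes S$ acts affinely on $\calQ$. Since $S$ fixes no nonzero element of $\calQ$, the stabilisers of the $q^{d+1}$ forms are distinct. They are therefore all the complements.

It follows that every automorphism of $K_1$ is induced by a translation of $\calQ$ and an element of the normaliser of $S$ in $\GL(\calQ_0)$, and the latter is a semisimilarity of $\omega$. These maps preserve the type of the difference of two forms, and they act on $\calQ/\calQ_0=\GF(q)$ as elements of $\AGammaL(1,q)$. So $\Omega$ is as in Example \ref{forms}, and the two orbitals between blocks are given by the two types. Minus type gives the smaller one.
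\end{proof}

\begin{prop}\label{regular}
If $U=0$ and $C=1$, then Hypothesis {\rm\ref{aff}} holds.
\end{prop}
\begin{proof}
Now $X=\oG$ acts on $L\cong T_x$, and $X_x$ is transitive on $L\setminus\{0\}$. So $n$ is large.

Suppose that $X$ is faithful on $L$. If $X$ is affine, its socle is abelian and acts homogeneously on $L$, so it is cyclic and $X=\AGL(1,n)$ with $n$ prime. Then $\dim L\geq n-1$, whereas $m\leq|X_x|+1=n$. If $X$ is almost simple then $m$ is large and, by Theorem \ref{2trans} applied to $L\rtimes X$, $\soc(X)$ is one of the groups $S$ with natural module $L$. Then $X_x$ fixes a proper nonzero subspace of $L$ or a nondegenerate quadratic form on it. Both cases are impossible. So $L$ is central in the preimage $P$ of $\soc(X)$ in $G$.

Suppose that $X$ is almost simple. The group $P'\cap L$ is cyclic and normal in $G$, so it is trivial and $P=L\times P'$. Similarly $(P')_x$ induces on $B_x$ a cyclic $G_x$-invariant group of translations, which must be trivial. So the orbits of $P'$ are transversals, contrary to Lemma \ref{easy}(iii).

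Thus $X=V\rtimes X_0$ is affine, $P$ is regular, and $X_0\cong G_\alpha$ acts on $P$. By Lemma \ref{easy}(iii), $L$ has no complement in $P$ which is normal in $G$. In particular $V$ is a $p$-group.

It remains to exclude $X_0\leq\GammaL(1,n)$, where $n=p^b$. In that case $|G_{\alpha,y}|\leq b$, so $m\leq2b$. The group $X_0\cap\GF(n)^*$ has index at most $b$ in $\GF(n)^*$. So the subgroup $\la\zeta\ra$ of it which centralises $L$ has index at most $2b^2$, and hence order greater than $1+\sqrt n$. Therefore no eigenvalue $\zeta^{p^i}$ on $V$, and no eigenvalue $\zeta^{p^i+p^j}$ on $\Lambda^2V$, is equal to $1$. So the commutator map $\Lambda^2V\to L$ is zero, and $[P,\zeta]$ is a normal complement to $L$. This is a contradiction.
\end{proof}

If $U\neq0$, then $U_{xy}$ depends on $y$, since $G_x$ is irreducible on $T_x$. Hence:
\begin{equation}\label{star}
\text{if $U\neq0$, no subgroup of $G_x$ which is transitive on $Y\setminus\{x\}$ centralises $T_x$.}
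\end{equation}

\begin{lemma}\label{char}
If $U\neq0$, then $n$ is large, and either $X$ is affine of characteristic $p$, or $\soc(X)=\PSL(d,q)$ with $d\geq3$ and $q$ a power of $p$. Moreover $C$ is central in the preimage of $\soc(X)$ in $\oG$.
\end{lemma}
\begin{proof}
By Lemma \ref{scalars}, $m-1\leq(\sqrt m-1)|X_x|$. So $m\leq|X_x|^2$ and $n$ is large. Let $P$ be the preimage of $\soc(X)$ in $\oG$. It centralises $C$, because $\Aut(C)$ is abelian and $\soc(X)\leq X'$.

If $\soc(X)$ is $A_n$ or $\Sp(2d,2)$ then, by \eqref{star}, $A_{n-1}$ or $\Omega^\pm(2d,2)$ is a composition factor of $H$. This contradicts Theorem \ref{2trans}. In all other cases $\log|X|=O(\log^2n)$, so $\dim L=O(\log^4n)$ by Lemma \ref{small}.

As $P$ is transitive on $Y$, the $C$-modules $W_x$ are isomorphic. So $L^*$ is an $F$-space on which $P$ acts linearly. It does not act by scalars, since $W_x\neq W_y$. Suppose that $p$ is not the characteristic of $X$. We claim that $(\dim L)^2\geq n-1$, which is a contradiction. For groups of Lie type this follows from the lower bounds of \cite{LS} for the degrees of projective representations in cross characteristic. Let $X$ be affine. The commutator form $V\times V\to C$ is nondegenerate or trivial. In the first case the constituents of $P$ over the algebraic closure have degree $\sqrt n$. In the second case $P$ is diagonalisable there, and two of its characters on $L^*$ are distinct but agree on $C$. The ratios of such pairs form an $X_0$-invariant set of nontrivial characters of $V$, so there are $n-1$ of them. This proves the claim.

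Finally let $X$ have Lie rank one and characteristic $p$. Then $O_p(\oG_x)$ is transitive on $Y\setminus\{x\}$ and centralises the irreducible module $T_x$, contrary to \eqref{star}.
\end{proof}

\begin{prop}\label{proj}
If $U\neq0$ and $\soc(X)=\PSL(d,q)$, then Theorem {\rm\ref{structure}(d)} holds for Line $1$ or $2$.
\end{prop}
\begin{proof}
By Lemma \ref{char}, $\Sigma=\SL(d,q)$ maps onto a normal subgroup of $\oG$. The group $O_p(\Sigma_x)$ centralises $W_x$, so by \eqref{star} the Levi factor $\SL(d-1,q)$ does not. By Theorem \ref{2trans} applied to $H$, the $\GF(p)\SL(d-1,q)$-module $W_x$ is natural or dual. Hence, as a $\Sigma_x$-module,
\[ W_x\cong(V/x)\otimes x^{\otimes j}\qquad\text{or}\qquad W_x\cong(V/x)^*\otimes x^{\otimes j} \]
for some $j$. In the second case we may assume that $d\geq4$.

Let $\ell=x+y$. The only proper nonzero $\Sigma_{xy}$-invariant subgroup of $W_x$ is the one corresponding to $\ell/x$, or to $(V/\ell)^*$, respectively. So $W_{xy}$ depends only on $x$ and $\ell$. By symmetry it depends only on $\ell$, and we call it $W_\ell$.

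Let $J\cong\SL(2,q)$ act naturally on $\ell$ and trivially on a complement. Then $J$ centralises $W_\ell$. In the first case this is because $|W_\ell|=q$, and a nontrivial $\GF(p)J$-module has order at least $q^2$. In the second case $J$ commutes with $\SL(d-2,q)$, so it acts by scalars, and it is generated by $p$-elements. Applying $\diag(\lambda,\lambda^{-1})\in J$, we find that $j\equiv1$ in the first case and $j\equiv0$ in the second, modulo $q-1$.

We may therefore choose, $\Sigma$-equivariantly, isomorphisms $\theta_x$ from $W_x$ onto $x\wedge V$, or onto the annihilator of $x$ in $V^*$. An element of $J$ maps $x$ to $y$ and centralises both $W_\ell$ and $\theta_x(W_\ell)$. So $\theta_x$ and $\theta_y$ agree on $W_\ell$. Dualising, the spaces $T_x$ and the image $M_{xy}$ of $L$ in $T_x\oplus T_y$ are as on Line $2$ or Line $1$, respectively.

The set $\Delta$ of $L$-orbits on $B_x\times B_y$ is an affine space over $W_\ell^*$, on which $G_{xy}$ has two orbits. We claim that one of them is a single point. This is clear if $|\Delta|=2$. Otherwise, the group induced by $\Sigma_{xy}$ has irreducible linear part $\GL(1,q)$ or $\GL(d-2,q)$. Being intransitive, it contains no nontrivial translation. The first cohomology of the linear part vanishes, so $\Sigma_{xy}$ has a unique fixed point, which is then fixed by $G_{xy}$.

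So $R=\Gamma(c)$ for some twist $c$, once origins are chosen in the blocks. It is invariant because the elements of $\Sigma$ lift to $G$.
\end{proof}

\begin{prop}\label{equal}
If $U\neq0$ and $X=V\rtimes X_0$ is affine, then $m=n$, and either Theorem {\rm\ref{structure}(e)} or Hypothesis {\rm\ref{aff}} holds.
\end{prop}
\begin{proof}
By Lemma \ref{char} the preimage of $V$ in $\oG$ is $C\times V$, so $V\unlhd\oG$. We have $L^*=W_0+[L^*,V]$, and $[L^*,V]\neq L^*$ as $V$ is a $p$-group. Since $G_0$ is irreducible on $W_0$, the sum is direct. Dually, $C_L(V)$ projects isomorphically onto $T_0$, and hence onto each $T_x$.

Suppose that $w\in W_0\cap W_x$. Then $w$ is the translate by $x$ of some $w'\in W_0$, and $w-w'\in W_0\cap[L^*,V]=0$. Hence $\{x:w\in W_x\}$ is the stabiliser of $w$ in $V$. Let $\kappa$ be its order for $w\neq0$, and let $s=|W_{xy}|$. Counting pairs $(w,x)$ gives
\[ (m-1)(\kappa-1)=(n-1)(s-1). \]
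All four parameters are powers of $p$. Also $1<s<m$, and so $1<\kappa<n$. Reducing modulo $p\min(\kappa,s)$ shows that $\kappa=s$, whence $m=n$.

If $X_0\leq\GammaL(1,n)$ then $G$ is soluble, and (e) follows from Theorem \ref{2trans}. Otherwise the preimage of $S$ in $\oG_0$ is a central extension, hence is $C\times S$, and Hypothesis \ref{aff} holds.
\end{proof}

In the last case we compare eigenvalues of a torus, as in the method of Cline, Parshall and Scott \cite{CPS}. We use the fact that a positive multiple of $p^h-1$ is not a sum of fewer than $h(p-1)$ powers of $p$.

\begin{prop}\label{last}
If Hypothesis {\rm\ref{aff}} holds, then Theorem {\rm\ref{structure}(d)} holds for Line $3$ or $4$.
\end{prop}
\begin{proof}
Identify each $T_x$ with $T$, so that $L$ is a group of functions $V\to T$ containing the constants. Then $f(x)-f(y)\in U_{xy}=U_{0,y-x}$ for $f\in L$. Let $G_1$ be the preimage of $V\rtimes S$ in $G$, and fix $v\in V\setminus\{0\}$.

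Given a $G_{0v}$-invariant subspace $U'$ with $U_{0v}\leq U'<T$, let $\Delta$ be the set of orbits of $\{(u,u'):u-u'\in U'\}$ on $B_0\times B_v$. This is an affine space over $T/U'$, on which $\oG_{0v}$ acts. If $\oG_{0v}$ fixes a point of $\Delta$, then that point is one of the two orbits of $G_{0v}$ on $B_0\times B_v$, and it has the least size. So it suffices to find a fixed point when $U'$ is as on Line $3$ or $4$. The resulting twist is invariant because $G_1$ preserves $R$.

By Theorem \ref{2trans} applied to $H$, the $\GF(p)S$-module $T$ is trivial or is the twist of $V$ by an automorphism of $S$. This gives four cases.

\medskip\noindent
\emph{Case 1: $T=V^*$.} Identify $W_0$ with $V$ by means of the trace to $\GF(p)$, and put $\Lambda=\{\lambda\in\GF(q):\lambda v\in W_{0v}\}$. This additive group is independent of $v$. It is nonzero, because the fixed space of a Sylow $p$-subgroup of $S_v$ is $\la v\ra$. Rescaling the identification, we assume that $1\in\Lambda$.

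Now $v\in W_{0,\mu v}$ if and only if $\mu^{-1}\in\Lambda$. So by Hypothesis \ref{aff} the inverses of the nonzero elements of $\Lambda$, together with $0$, also form an additive group. Hua's identity
\[ \lambda^2/\mu=\lambda-\big(\lambda^{-1}+(\mu-\lambda)^{-1}\big)^{-1} \]
shows that $\lambda^2/\mu\in\Lambda$ for all nonzero $\lambda,\mu\in\Lambda$. So $\Lambda$ is closed under inversion and under $(\lambda,\mu)\mapsto\lambda^2\mu$. It is then closed under products, by polarisation if $p$ is odd and because squaring is bijective if $p=2$. Thus $\Lambda$ is a subfield $\GF(r)$. We take $U'$ to be the annihilator of $\Lambda v$, as on Line $4$.

Every $f\in L$ is affine over $\GF(p)$. Indeed, if $f(0)=0$ then the relations $\Tr_r((f(x)-f(y))(x-y))=0$ give $\Tr_r(f(x)(y))=-\Tr_r(f(y)(x))$, which is additive in $x$.

If $d\leq20$ then $q$ is large, and we put $E=\la v\ra$. Otherwise let $E$ be a $6$-dimensional subspace containing $v$, totally isotropic if $S$ is symplectic. Then $|E|=p^h$ with $h(p-1)>5$, and the stabiliser of $E$ in $S$ induces $\GL(E)$. Let $Z=\la\zeta\ra$ be a Singer subgroup of $\GL(E)$. Let $E^\circ\leq U'$ be the annihilator of $E$, and put $\oT=T/E^\circ$. The elements of $G_1$ which preserve $E$ and act on it as elements of $E\rtimes Z$ induce a group $J$ on $\bigcup_{x\in E}B_x/E^\circ$. Let $J_1$ be the kernel of $J$ on $E$, so that $J/J_1=E\rtimes Z$.

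The group $J_1$ is induced by the preimage of the pointwise stabiliser of $E$ in $S$. This stabiliser centralises both $\oT$ and $E$. So $J_1$ consists of functions $f:E\to\oT$ whose differences $f(x+t)-f(x)$ come from $L$ and are therefore affine. Thus $f$ has degree at most $2$. Regard $\zeta$ as a generator of $\GF(p^h)^*$. Its eigenvalues on $J_1$ have the form $\zeta^{-j}$, where $j$ is a sum of at most three powers of $p$. On $H^i(E,\GF(p))$ with $i=1,2$, they have this form with $j$ a sum of one or two powers. Hence $\zeta$ has no eigenvalue $1$ on $H^i(E,J_1)$, and
\[ H^1(E\rtimes Z,J_1)=H^2(E\rtimes Z,J_1)=0. \]
So $J_1$ has complements in $J$, and they are all conjugate under $J_1$. The $p'$-subgroup $Z$ of a complement fixes a point of $B_0/E^\circ$, and the orbit of this point under the complement is a transversal. Two such fixed points differ by a constant which commutes with the complement. Hence all transversals obtained in this way are $J_1$-conjugate.

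Next, $S_v$ acts trivially on $\Delta$. It centralises $T/U'$, so this is clear if $S_v$ is perfect. If $d=2$, then $S_v$ maps $Z$-equivariantly onto the quotient of $J_1$ by the image of $L$. The eigenvalues $\zeta^{2p^i}$ on $S_v$ do not occur on $J_1$, so this quotient is trivial, as required.

Therefore the points over $0$ and $v$ of all our transversals determine one and the same point of $\Delta$. It is independent of the pair $(E,Z)$, since $S_v$ is transitive on these pairs and trivial on $\Delta$. As $G_{0v}$ normalises $G_1$ and permutes the pairs $(E,Z)$, it fixes this point. This gives Line $4$.

\medskip\noindent
\emph{Case 2: $S$ centralises $T$.} By \eqref{star}, $U=0$ and $L=T$. The construction of a fixed point in Case 1 applies without change, with $U'=0$ and with $E^\circ$ replaced by $0$. It gives $k=1$, a contradiction.

\medskip\noindent
\emph{Case 3: $T=V$ and $S=\SL(d,q)$ with $d\geq3$.} Every proper $S_v$-invariant subgroup of $V$ lies in $\la v\ra$, so we may take $U'=\la v\ra$, as on Line $3$. Put $\oT=V/\la v\ra$, and write $S_v=O\rtimes J$ with $O=O_p(S_v)$ and $J=\SL(d-1,q)$. As $J$ fixes no nonzero vector of $\oT$, it suffices to show that $S_v$ has a fixed point on $\Delta$, for then that point is unique.

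If $d\geq4$, then $O$ is the dual of the $J$-module $\oT$ and is not isomorphic to it. Also $H^1(J,\oT)=0$. So $H^1(S_v,\oT)=0$, and there is a fixed point.

Let $d=3$ and $E=\la v\ra$. On $\bigcup_{x\in E}B_x/U'$ the group $L$ induces only the constants $\oT$. So the preimage of $E$ induces a regular group $P$, which is a central extension of $\oT$ by $E$. The stabiliser of $E$ in $S$, lifted so as to fix a point over $0$, acts on $P$. Since $J$ centralises $E$, all commutators and $p$th powers in $P$ are $J$-invariant elements of $\oT$. So $P$ is elementary abelian.

Let $\zeta$ generate $\GF(q)^*$. The element $g=\diag(\zeta^2,\zeta^{-1},\zeta^{-1})$ commutes with $J$. Its eigenvalues on $E$, $O$ and $\oT$ are $\zeta^{2p^i}$, $\zeta^{3p^i}$ and $\zeta^{-p^i}$, respectively. As $q$ is large, $\oT$ has a unique $g$-invariant complement in $P$, and the commutator map $O\times E\to\oT$ is zero. So $S_v$ centralises that complement, whose points over $0$ and $v$ give the required point of $\Delta$.

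\medskip\noindent
\emph{Case 4: $S=\Sp(4,q)$ with $q$ even, and $T$ is the twist of $V$ by a graph automorphism.} Over the algebraic closure, $V$ and $T$ are sums of Galois conjugate modules $V_i$ and $T_j$. By Steinberg's tensor product theorem, in its refined form for $\Sp(4,q)$, the modules $V_i^*\otimes T_j$ are irreducible and pairwise non-isomorphic. Moreover $\Ext^1_S(V_i,T_j)=0$ by \cite{Sin}.

If $L\neq T$, then $V$ fixes a nonzero element of $L/T$, so the additive maps in $L$ form a nonzero $S$-submodule of $\Hom(V,T)$. Over the closure it contains some $V_i^*\otimes T_j$. Its values at $v$ then include $T_j$, and hence all Galois conjugates of $T_j$. This contradicts $U_{0v}\neq T$. So $L=T$.

Let $P$ be the preimage of $V$ in $G$. Squaring in $P$ gives an $S$-equivariant map $V\to T$. It is zero, because $S_v$ fixes no nonzero vector of $T$. So $P$ is an $S$-module, in which $T$ has a unique $S$-invariant complement. This contradicts Lemma \ref{easy}(iii).
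\end{proof}

Theorem \ref{structure} follows from Lemma \ref{easy}(i) and the results of this section. In the cases leading to (d) or (e), the relation $R$ between $B_x$ and $B_y$ is invariant under a nontrivial translation of $B_x$ alone. This is impossible in a symmetric design, so Corollary \ref{linked} follows as well.

\section{Proof of Theorem \ref{count}}\label{sec:count}

\subsection{The lower bound}

\begin{example}\label{many}
Take Line $4$ of Table \ref{table} with $q=2^e$, $S=\SL(2,q)$ and $r=2$, and identify $V^*$ with $\Hom(V,\GF(2))$. Let $\omega$ be the determinant form on $V$. Let $Q:\GF(q)\to\GF(2)$ be any quadratic form over $\GF(2)$. Define $\Gamma_Q$ on $V\times V^*$ by joining $(x,u)$ to $(y,u')$ when $x\neq y$ and
\[ (u+u')(x+y)=Q(\omega(x,y)). \]
\end{example}

These graphs are instances of the Wallis--Fon-Der-Flaass construction of strongly regular graphs \cite{FDF}; see \cite{CP} for the related designs. What matters here is that all of them have rank $4$ groups.

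\begin{prop}\label{lower}
Each $\Gamma_Q$ is an orbital of a rank $4$ group. For $e$ even, these groups have at least $2^{e^2/2-O(e)}$ pairwise inequivalent $2$-closures.
\end{prop}
\begin{proof}
The twist $c(x,y)=Q(\omega(x,y))$ is fixed by $S$. Let $\beta$ be the polar form of $Q$, and let $\gamma$ be a bilinear form with $\gamma(\lambda,\lambda)=Q(\lambda)$. For $t\in V$ define $f_t:V\to V^*$ by
\[ f_t(x)(w)=\beta\big(\omega(x,w),\omega(t,x)\big)+\gamma\big(\omega(t,x),\omega(t,w)\big). \]
Put $z=x+y$. Since $\omega(x,y)=\omega(x,z)=\omega(y,z)$, we have
\[ c(x+t,y+t)+c(x,y)=\beta\big(\omega(x,z),\omega(t,z)\big)+Q(\omega(t,z))=(f_t(x)+f_t(y))(z). \]
So $c$ is invariant, and Lemma \ref{converse} applies.

Now let $Q$ and $Q'$ have nondegenerate polar forms, and suppose that a bijection maps the orbitals for $Q$ to those for $Q'$. By comparison of valencies it preserves blocks, so it induces a permutation of $V$. A block $B_y$ splits $B_x$ into two halves, according to the value of $u(x+y)$. The splittings by three distinct blocks $B_{y_i}$ cut $B_x$ into four parts, rather than eight, exactly when $x+y_1+y_2+y_3=0$. So the permutation of $V$ is affine over $\GF(2)$. Let $g$ be its linear part.

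Take one point $(x_i,u_i)$ over each element $x_i$ of a set $\{x,x+a,x+b,x+a+b\}$ of size four. Then $\sum_{i<j}(u_i+u_j)(x_i+x_j)=0$. So among the six pairs, the number in either orbital is congruent modulo $2$ to $\sum_{i<j}c(x_i,x_j)$. By invariance this sum may be computed with $x=0$, where it equals $Q(\omega(a,b))$. Therefore
\[ Q(\omega(a,b))=Q'(\omega(a^g,b^g))\qquad\text{for all }a,b\in V. \]
For $a\neq0$, the polar form of $b\mapsto Q(\omega(a,b))$ has radical $\GF(q)a$, and similarly for $Q'$. So $g$ permutes the $1$-dimensional $\GF(q)$-subspaces, whence $g\in\GammaL(2,q)$. Thus each $Q$ is equivalent to at most $2^{5e}$ forms $Q'$. For $e$ even there are at least $2^{e(e-1)/2-2}$ nondegenerate alternating forms on $\GF(2)^e$, and the result follows.
\end{proof}

The degree is $2^{4e}$. Taking the largest even $e$ with $2^{4e}\leq N$ gives
\[ \log f(N)\geq\tfrac1{32}\log^2N-O(\log N). \]

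\subsection{The upper bound}

We say that a set has \emph{few} members if it has $2^{O(\log^2N)}$ of them. It suffices to show that there are few $2$-closed rank $4$ groups of each large degree $N$. We use two results. By Pyber and Shalev \cite{PS}, there are few primitive groups of degree at most $N$. By Guralnick, Kantor, Kassabov and Lubotzky \cite[Theorem A]{GKKL}, every finite quasisimple group has a profinite presentation with $2$ generators and at most $18$ relations. If a finite group $A$ has a profinite presentation with $t$ relations, then $|H^2(A,M)|\leq|M|^t$ for every finite module $M$, since an extension is determined by the values of the relators.

\begin{lemma}\label{present}
A $2$-transitive group $X$ of degree $n$ has a profinite presentation with $O(1)$ generators and $O(\log n)$ relations, and $X_x$ has $O(1)$ generators. For $V\rtimes\SL(d,q)$ with $d\geq3$, $O(1)$ relations suffice.
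\end{lemma}
\begin{proof}
We may assume that $n$ is large. The statement on $X_x$ follows by inspection of Theorem \ref{2trans}. The almost simple groups $X$ and the linear groups $X_0$ there are metacyclic or quasisimple-by-metacyclic, so they have bounded profinite presentations.

For $X=V\rtimes X_0$, adjoin a generator $z$ representing a vector $v\neq0$, and choose conjugates $z=z_1,\dots,z_b$ representing a basis over the prime field $\GF(p)$. Impose the relations $z^p=[z,z_i]=1$, and those which express the conjugates of the $z_i$ by the generators of $X_0$ in terms of the $z_i$. In any finite quotient, $\la z_1,\dots,z_b\ra$ is normal and has $z$ in its centre. So it is elementary abelian of order at most $n$, as required.

For $X_0=\SL(d,q)$ with $d\geq3$, require instead that $z$ commute with generators of the stabiliser of $v$. Then a conjugate $z_w$ is defined for each $w\neq0$, and we put $z_0=1$. Impose $z_vz_w=z_{v+w}$ for one independent pair, and hence for all. For $w\notin\la v\ra$ we get $z_vz_{\lambda v}z_w=z_{v+\lambda v+w}=z_{v+\lambda v}z_w$. So the relation holds for dependent pairs too.
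\end{proof}

\begin{lemma}\label{twists}
For each line of Table {\rm\ref{table}}, there are few invariant twists modulo $\partial\calC^0$.
\end{lemma}
\begin{proof}
Put $L=\ker\partial$. It has few elements, by Lemma \ref{small} applied to the group of Lemma \ref{converse} with $c=0$. The long exact cohomology sequences and Shapiro's lemma give
\[ |(\calC^1/\partial\calC^0)^\Sigma|\leq|(\calC^1)^\Sigma|\,|H^1(\Sigma_x,T_x)|\,|H^2(\Sigma,L)|\leq m^{O(1)}|H^2(\Sigma,L)|. \]
This suffices when $\Sigma$ has a bounded profinite presentation. By Lemma \ref{present} we are left with Line $4$, where $S$ is $\Sp(d,q)$ or $G_2(q)$. We may replace $\Sp(d,q)$ by its subgroup $\SL(2,q^{d/2})$, which is still transitive on $V\setminus\{0\}$. So assume that $S$ is $\SL(2,q)$ or $G_2(q)$, with $q=p^e$.

Let $P$ be a Sylow $p$-subgroup of $\Sigma$, normalised by a split torus $D$ of $S$. Then $H^2(\Sigma,L)$ embeds in $H^2(P,L)^D$. The group $P$ has a $D$-invariant central series with boundedly many factors. Each is a copy of $\GF(q)$ on which $D$ acts by a root or by a weight of $V$. Let $A$ be the dual of the direct sum of these factors. By the Hochschild--Serre spectral sequence, the $D$-module $H^2(P,L)$ embeds in $(A\oplus A^{\otimes2})\otimes L$, with tensor products over $\GF(p)$. As in Proposition \ref{last}, $L$ consists of affine maps $V\to V^*$, so it too embeds in $A\oplus A^{\otimes2}$. Hence $\dim H^2(\Sigma,L)$ is at most a constant times the number of solutions of
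\[ p^{i_1}\mu_1+\dots+p^{i_j}\mu_j\equiv0\pmod{q-1}, \]
where $2\leq j\leq4$, the exponents are residues modulo $e$, and $\mu_1,\dots,\mu_j$ lie in a fixed finite set of nonzero integer vectors.

Let $b$ be a large constant, and suppose that $i_1$ has cyclic distance at least $b$ from all the other exponents. Multiplying by a power of $p$, we may assume that $i_1=e-b$ and that the others lie between $0$ and $e-2b$. In a coordinate where $\mu_1\neq0$, the left side is then nonzero and less than $q-1$ in absolute value, which is impossible. So each exponent is within $b$ of another one, and there are $O(e^2)$ solutions. Thus $|H^2(\Sigma,L)|\leq p^{O(e^2)}$, as required.
\end{proof}

\begin{lemma}\label{extension}
Suppose that $K\neq1$, $H$ is affine and $C$ is cyclic. There are few possibilities for $\oG$, with its action on $Y$ and its module $\bigoplus_xT_x$. Given these and the submodule $L$, there are at most $m^{O(1)}|H^2(\oG,L)|$ possibilities for the permutation group $G$.
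\end{lemma}
\begin{proof}
There are few choices for $X$. By Lemma \ref{present} there are few for its action on $C$, for the class in $H^2(X,C)$, and for the homomorphism $\oG_x\to\GL(T_x)$, from which $\bigoplus_xT_x$ is induced. The abstract group $G$ is given by an element of $H^2(\oG,L)$. Let $L_0=\{f\in L:f(x)=0\}$. Then $G_\alpha/L_0$ is a complement to $T_x$ in $G_x/L_0$, and there are at most $m^{O(1)}$ such complements.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{count}}]
Only the upper bound remains. There are few primitive groups. An imprimitive $2$-closed rank $3$ group is a wreath product of two symmetric groups, so the wreath products in Lemma \ref{reduce} also give few $2$-closures. Let $G$ be $2$-closed and satisfy Hypothesis \ref{hyp}. We follow the cases in the proof of Theorem \ref{structure}.

Case (a) gives few groups, by Remark \ref{classical}. So does case (c), since $Y$ is an orbit of one of the few subgroups of $\AGammaL(1,q)$. Case (d) is covered by Lemma \ref{twists}.

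In case (b) we may assume that $mK_n$ is not an orbital, so $R$ is connected by Lemma \ref{easy}(ii). As $K_\alpha$ fixes each neighbour of $\alpha$, the group $K$ is semiregular. If $K=1$ then, by Lemma \ref{faithful}, $G$ is determined by $X$ and a homomorphism $X_x\to\AGL(1,m)$, and there are few of these. If $K\neq1$, then $H$ is affine and $K=L$ has order $m$. So $|H^2(X,L)|\leq m^{O(\log n)}$ by Lemma \ref{present}, and Lemma \ref{extension} applies.

Case (e) arises from Proposition \ref{equal}, so $C$ is cyclic. Let $M_{xy}$ be the image of $L$ in $T_x\oplus T_y$. There are few choices for this subspace, and it determines the corresponding subspaces for all other pairs. As $G$ is $2$-closed, $L$ consists of all $f$ with $(f(x),f(y))\in M_{xy}$ for every pair. So there are few choices for $L$. By Lemmas \ref{small} and \ref{extension}, it now suffices to show that $|H^2(\oG,L)|\leq|L|^{O(1)}$.

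If $C\neq1$, then $C$ is a normal $p'$-subgroup without fixed vectors on $L$, and so $H^2(\oG,L)=0$. Suppose that $C=1$. Let $n=p^b$ and $D=X_0\cap\GF(n)^*$, of index $j\leq b$ in $\GF(n)^*$. Since $X/(V\rtimes D)$ is cyclic,
\[ \dim H^2(X,L)\leq\sum_{i=0}^2\dim\big(H^i(V,\GF(p))\otimes L\big)^D. \]
It is therefore enough that each character of $D$ has bounded multiplicity in $V\otimes V$, and hence also in $V$, over the algebraic closure. Two characters in $V\otimes V$ coincide when
\[ j(p^{i_1}+p^{i_2}-p^{i_3}-p^{i_4})\equiv0\pmod{n-1}. \]
After multiplying by a power of $p$, we may assume that all four exponents lie between $0$ and $3b/4$. The left side then has absolute value at most $2bn^{3/4}<n-1$, so it is zero, and $\{i_1,i_2\}=\{i_3,i_4\}$. Thus the multiplicities are at most $2$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allen}
W.~H. Allen, Strongly regular graphs of rank four, arXiv:2510.25410.

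\bibitem{BDP}
A.~A. Baykalov, A. Devillers and C.~E. Praeger, Rank three innately transitive permutation groups and related $2$-transitive groups, arXiv:2212.02574.

\bibitem{BvM}
A.~E. Brouwer and H. Van Maldeghem, \emph{Strongly regular graphs}, Cambridge University Press, 2022.

\bibitem{CameronLinked}
P.~J. Cameron, On groups with several doubly-transitive permutation representations, \emph{Math. Z.} 128, 1--14 (1972).

\bibitem{CameronBook}
P.~J. Cameron, \emph{Permutation groups}, Cambridge University Press, 1999.

\bibitem{CP}
P.~J. Cameron and C.~E. Praeger, Constructing flag-transitive, point-imprimitive designs, \emph{J. Algebraic Combin.} 43, 755--769 (2016).

\bibitem{CS}
P.~J. Cameron and J.~J. Seidel, Quadratic forms over $GF(2)$, \emph{Indag. Math.} 35, 1--8 (1973).

\bibitem{CPS}
E. Cline, B. Parshall and L. Scott, Cohomology of finite groups of Lie type, I, \emph{Publ. Math. IH\'ES} 45, 169--191 (1975).

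\bibitem{DK}
U. Dempwolff and W.~M. Kantor, On $2$-transitive sets of equiangular complex lines, \emph{Bull. Aust. Math. Soc.} 107, 134--145 (2023).

\bibitem{DGLPP}
A. Devillers, M. Giudici, C.~H. Li, G. Pearce and C.~E. Praeger, On imprimitive rank 3 permutation groups, \emph{J. London Math. Soc.} 84, 649--669 (2011). Numbering as in arXiv:1003.2272.

\bibitem{FDF}
D.~G. Fon-Der-Flaass, New prolific constructions of strongly regular graphs, \emph{Adv. Geom.} 2, 301--306 (2002).

\bibitem{GLP}
C.~D. Godsil, R.~A. Liebler and C.~E. Praeger, Antipodal distance transitive covers of complete graphs, \emph{European J. Combin.} 19, 455--478 (1998).

\bibitem{GKKL}
R. Guralnick, W.~M. Kantor, M. Kassabov and A. Lubotzky, Presentations of finite simple groups: profinite and cohomological aspects, \emph{Groups Geom. Dyn.} 1, 469--523 (2007).

\bibitem{Higman}
D.~G. Higman, Finite permutation groups of rank $3$, \emph{Math. Z.} 86, 145--156 (1964).

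\bibitem{HLZ}
H.~Y. Huang, C.~H. Li and Y.~Z. Zhu, On finite permutation groups of rank three, arXiv:2311.04057.

\bibitem{JP}
W. Jones and B. Parshall, On the $1$-cohomology of finite groups of Lie type, in \emph{Proceedings of the Conference on Finite Groups}, 313--328, Academic Press, 1976.

\bibitem{Kantor}
W.~M. Kantor, Classification of $2$-transitive symmetric designs, \emph{Graphs Combin.} 1, 165--166 (1985).

\bibitem{LS}
V. Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32, 418--443 (1974).

\bibitem{LYZ}
C.~H. Li, H. Yi and Y.~Z. Zhu, Finite semiprimitive permutation groups of rank $3$, arXiv:2412.03168.

\bibitem{Liebeck}
M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} 54, 477--516 (1987).

\bibitem{PS}
L. Pyber and A. Shalev, Asymptotic results for primitive permutation groups, \emph{J. Algebra} 188, 103--124 (1997).

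\bibitem{Sin}
P. Sin, Extensions of simple modules for $Sp_4(2^n)$ and $Suz(2^m)$, \emph{Bull. London Math. Soc.} 24, 159--164 (1992).

\bibitem{Taylor}
D.~E. Taylor, Two-graphs and doubly transitive groups, \emph{J. Combin. Theory Ser. A} 61, 113--122 (1992).

\bibitem{Yoshiara}
S. Yoshiara, Dimensional dual hyperovals with doubly transitive automorphism groups, \emph{European J. Combin.} 30, 747--757 (2009).

\end{thebibliography}
\end{document}
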